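\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\rc}{rc}
\DeclareMathOperator{\f}{f}
\DeclareMathOperator{\orad}{orad}
\DeclareMathOperator{\odiam}{odiam}
\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{invariant}{Invariant}
\newtheorem{conjecture}{Conjecture}

\title{Tight Bounds on Rainbow Connection Number\\ by Oriented Diameter and by Induced Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{rainbow connection number} $\rc(G)$ of a connected graph $G$ is the least number of colors in an edge-coloring in which any two vertices are joined by a path with no repeated color. The \emph{oriented diameter} of a bridgeless graph is the least diameter of a strong orientation of it.

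Chandran, Issac, Lauri and van Leeuwen asked whether $\rc(G)$ can be bounded linearly in $t=t(G)$, the order of a largest induced tree. They observed that pendant edges rule this out, and proved a bound in terms of induced forests instead. For graphs without bridges, only a quadratic bound in $t$ was available. The same was true of bounds in terms of the oriented diameter.

We determine the correct order of growth in both cases. Every graph of oriented diameter $D$ has $\rc(G)=O(D\log D)$, and every bridgeless graph has oriented diameter at most $4t-4$. Consequently, every connected graph with $b$ bridges satisfies $b\le \rc(G)\le b+O(t\log t)$. Both logarithmic factors are necessary, the first already for cacti and the second already for $2$-connected planar claw-free graphs of maximum degree four.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. In an edge-colored graph, a walk is \emph{rainbow} when the colors along it are pairwise different. A \textbf{rainbow coloring} is an edge-coloring that provides a rainbow path between any two vertices. The \textbf{rainbow connection number} $\rc(G)$ of a connected graph $G$, defined by Chartrand et al.~\cite{CJMZ}, is the least number of colors in such a coloring. It is at least the diameter of $G$. It is also at least the number of bridges, since for any two bridges there are two vertices that can only be joined through both of them.

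Giving distinct colors to the edges of a spanning tree shows that $\rc(G)\le n-1$ for a graph on $n$ vertices. Chandran, Issac, Lauri and van Leeuwen~\cite{CILL} looked for a closer link between rainbow colorings and trees. They began by asking whether $n$ can be replaced by $t(G)$, the largest order of an \emph{induced} tree in $G$. It cannot: a large clique with a pendant edge at each vertex has $t(G)=4$ and many bridges. They therefore turned to the forest number $\f(G)$, the largest order of an induced forest, and proved that $\rc(G)\le \f(G)+2$. Their example leaves open how far $t(G)$ controls $\rc(G)$ once the bridges are accounted for. The forest number does not answer this, as it can be arbitrarily large in a bridgeless graph with $t(G)=4$ (use pendant triangles in place of pendant edges).

Bridges are also the only obstruction to a strong orientation of a connected graph, by Robbins' theorem~\cite{Robbins}. The \textbf{oriented diameter} $\odiam(G)$ of a bridgeless graph is the least diameter of a strong orientation. The \textbf{oriented radius} $\orad(G)$ is the least $R$ such that, in some orientation, some vertex has directed paths of length at most $R$ both to and from every vertex. Thus $\orad(G)\le\odiam(G)\le 2\orad(G)$.

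Known bounds for orientations and for rainbow colorings are remarkably alike. For a bridgeless graph of radius $r$, Chv\'atal and Thomassen~\cite{CT} proved that $\orad(G)\le r(r+1)$, and Basavaraju et al.~\cite{BCRR} proved that $\rc(G)\le r(r+2)$. Both bounds are attained. Huang et al.~\cite{HLLS} refined the two bounds side by side for graphs in which every edge lies on a short cycle, and Dong and Li~\cite{DL} extended the second one to graphs with bridges. In terms of the minimum degree $\delta$, both $\rc(G)$ and $\odiam(G)$ are at most $3n/(\delta+1)+O(1)$~\cite{CDRV,ACF}. In each case the two parameters are treated by separate proofs. To our knowledge, the best bounds on $\rc(G)$ for bridgeless graphs in terms of $\orad(G)$ alone, or of $t(G)$ alone, were the quadratic ones that follow from $\rc(G)\le r(r+2)$, since $r\le\orad(G)$ and $r<t(G)$.

Our main result turns any orientation into a rainbow coloring, at a logarithmic cost. Logarithms are to base $2$.

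\begin{theorem}\label{thm:main}
A bridgeless graph $G$ with oriented radius $R$ has $\rc(G)\le 100R(\log R+4)$.
\end{theorem}

Induced trees, in turn, bound the oriented radius linearly.

\begin{theorem}\label{thm:orient}
A bridgeless graph $G$ has $\orad(G)\le 2t(G)-2$, and hence $\odiam(G)\le 4t(G)-4$.
\end{theorem}

Together these give a bound in terms of induced trees for all connected graphs.

\begin{theorem}\label{thm:tree}
A connected graph $G$ with $b$ bridges and $t(G)=t$ has
\[
b\le \rc(G)\le b+200\,t(\log t+5).
\]
\end{theorem}

For bridgeless graphs this can improve on $\f(G)+2$ by an arbitrarily large factor, although the bound of~\cite{CILL} remains the better one when $\f(G)$ is close to $t(G)$.

It is natural to expect that the logarithm can be removed, so that bridges would be the only obstacle to a linear bound in $t(G)$. This is false, even for very restricted graphs. Recall that a bridgeless \emph{cactus} is a connected graph whose blocks are cycles, and that a graph is \emph{claw-free} if it has no induced $K_{1,3}$.

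\begin{theorem}\label{thm:lower}
Let $g\ge3$ be an integer and $L=625^{2g}$. There are a bridgeless cactus $C$, in which every path has at most $3L$ vertices, and a $2$-connected planar claw-free graph $G$ of maximum degree four with $t(G)\le 6L$, such that
\[
\rc(G)\ge\rc(C)\ge \frac{gL}{8}>\frac{L\log L}{150}.
\]
\end{theorem}

The diameter of a strong orientation is at most the length of a longest path, and consecutive values of $L$ have a constant ratio. We therefore obtain the following.

\begin{corollary}
The largest rainbow connection number of a bridgeless graph is $\Theta(N\log N)$ under each one of the following restrictions: the oriented diameter is at most $N$; every induced tree has at most $N$ vertices; every path has at most $N$ vertices.
\end{corollary}

\subsection{Overview of our Techniques}

We build the coloring from \emph{layers}. A layer is a set of new vertices with heights, in which every vertex can reach the part already colored both by descending and by ascending. Adding a layer costs as many colors as its height, whatever its size. This device is in the spirit of $st$-numberings~\cite{LEC}, and it generalizes the evenly colored ears of~\cite{BCRR} and the two-neighbor argument of~\cite[Lemma~1]{CILL}. The work lies in covering the graph by layers of small total height.

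We do so in two takes. Fix an orientation and a root, and sort the vertices by the length $s(v)$ of a shortest directed round trip from the root through $v$. In Take~1 (Section~\ref{sec:take1}) we note that each level set of $s$ is a layer. This gives a quadratic bound.

In Take~2 (Section~\ref{sec:take2}) we treat a \emph{band} of $w$ consecutive values of $s$ at once. A band need not be a layer, and we do not try to cover it. We add just enough of it, using two layers of height $O(w)$, to give its remaining vertices short round trips to the colored part. This guarantee is exactly what is needed to treat the two halves of the band in the same way. Each of the $O(\log R)$ band widths then costs $O(R)$ colors.

For Theorem~\ref{thm:orient} (Section~\ref{sec:trees}) we describe an orientation by two spanning trees and minimize their total depth. On a root path of either tree, every vertex then has at most one chord to an earlier vertex. A greedy procedure extracts an induced tree on half the vertices of such a path.

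For Theorem~\ref{thm:lower} (Section~\ref{sec:lower}) we use chains of cycles, as in the extremal examples of~\cite{CT,BCRR}. Our cactus has $\Theta(\log L)$ branches, each with its own cycle length. A random chain in one branch sees $\Omega(L)$ colors on average, and we show that random chains with very different cycle lengths share few colors.

\subsection{Preliminaries}

A \emph{bridgeless} graph is assumed to be connected and to have at least three vertices. The length of a walk is its number of edges. We write $G[D]$ for the subgraph induced by $D$, and a single vertex has rainbow connection number $0$. A rainbow walk contains a rainbow path with the same ends, so it is always enough to exhibit a walk. For an integer $a$ and a set $U$ of integers, we put $d(a,U)=\min_{u\in U}|a-u|$. The only external result used in the proofs is Robbins' theorem that every bridgeless graph has a strong orientation.

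\section{Proof of Theorem~\ref{thm:main}}

Let $G=(V,E)$ have oriented radius $R$, and fix an orientation and a root $\rho$ that attain it. Let $\alpha(v)$ be the directed distance from $\rho$ to $v$, let $\beta(v)$ be the directed distance from $v$ to $\rho$, and put
\[
s(v)=\alpha(v)+\beta(v)\le 2R.
\]
For each $v\ne\rho$, fix an in-neighbor $p(v)$ with $\alpha(p(v))=\alpha(v)-1$ and an out-neighbor $q(v)$ with $\beta(q(v))=\beta(v)-1$. Since $\beta(p(v))\le\beta(v)+1$ and $\alpha(q(v))\le\alpha(v)+1$, we have
\begin{equation}\label{eq:mono}
s(p(v))\le s(v)\qquad\text{and}\qquad s(q(v))\le s(v).
\end{equation}
As $G$ is simple, no in-neighbor of a vertex is also an out-neighbor of it.

\subsection{Take 1: $\rc(G)\le R(2R+1)$}\label{sec:take1}

Let $D$ and $X$ be disjoint sets of vertices, and let $H$ be a positive integer. We call $X$ a \textbf{layer of height $H$ over $D$} if there is a function $h\colon X\to\{1,\dots,H-1\}$ such that each $x\in X$ has two distinct neighbors $x^-,x^+\in D\cup X$ satisfying
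\[
x^-\in D\ \text{ or }\ h(x^-)<h(x),\qquad\qquad x^+\in D\ \text{ or }\ h(x^+)>h(x).
\]

\begin{lemma}\label{lem:layer}
If $G[D]$ is connected and $X$ is a layer of height $H$ over $D$, then $G[D\cup X]$ is connected and $\rc(G[D\cup X])\le\rc(G[D])+H$.
\end{lemma}

\begin{proof}
Take an optimal rainbow coloring of $G[D]$, and let $1,\dots,H$ be new colors. Give an edge $xy$ inside $X$ the color $\max\{h(x),h(y)\}$. For $x\in X$, give $xx^-$ the color $h(x)$ if $x^-\in D$, and give $xx^+$ the color $H$ if $x^+\in D$. These rules do not conflict, because $x^-\neq x^+$. Give all remaining edges the color $H$.

For $x\in X$, the \emph{descending path} $x,x^-,(x^-)^-,\dots$ reaches $D$. Its colors are strictly decreasing and at most $h(x)$. The \emph{ascending path} $x,x^+,(x^+)^+,\dots$ also reaches $D$. Its colors are strictly increasing and greater than $h(x)$.

Given $x,y\in X$ with $h(x)\le h(y)$, join the descending path of $x$ to the ascending path of $y$ by a rainbow path of $G[D]$. The result is a rainbow walk. If one or both of the two vertices lie in $D$, omit the corresponding paths.
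\end{proof}

For $\sigma\ge1$, the set $\{v:s(v)=\sigma\}$ is a layer of height $\sigma$ over $\{v:s(v)<\sigma\}$. To see this, take $h=\alpha$, $x^-=p(x)$ and $x^+=q(x)$. By~\eqref{eq:mono} these neighbors lie in the union of the two sets, and if $s(q(x))=s(x)$ then $\alpha(q(x))=\alpha(x)+1$. Lemma~\ref{lem:layer} now gives $\rc(G)\le 1+2+\dots+2R=R(2R+1)$.

\subsection{Take 2: $\rc(G)\le 100R(\log R+4)$}\label{sec:take2}

Let $Z$ be a set of vertices containing $\rho$, and let $v\notin Z$. Starting from $v$, iterate $p$ until $Z$ is first reached, and do the same with $q$. The two paths form a directed walk
\[
W_Z(v)=x_0,\dots,x_m,\dots,x_k,\qquad x_m=v,\quad 0<m<k,
\]
with $x_{i-1}=p(x_i)$ for $0<i\le m$ and $x_{j+1}=q(x_j)$ for $m\le j<k$. Its ends lie in $Z$, and its \emph{inner} vertices $x_1,\dots,x_{k-1}$ do not. Inner vertices may repeat. We call $W_Z(v)$ the \textbf{round trip} of $v$ to $Z$, and write $\lambda_Z(v)=k$ for its length. The following facts are immediate from the definitions and~\eqref{eq:mono}.

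\begin{observation}\label{obs:walk}
With the notation above:
\begin{enumerate}
\item[(a)] $2\le\lambda_Z(v)\le s(v)$, and $\lambda_{Z'}(v)\le\lambda_Z(v)$ whenever $Z\subseteq Z'$ and $v\notin Z'$;
\item[(b)] $s(x_i)\le s(v)$ for all $i$;
\item[(c)] $\alpha(x_i)=\alpha(v)-(m-i)$ for $i\le m$;
\item[(d)] $\beta(x_j)=\beta(v)-(j-m)$ for $j\ge m$, and so $\alpha(x_j)=\alpha(v)+(j-m)-(s(v)-s(x_j))$;
\item[(e)] $\lambda_Z(x_i)>i$ for $0<i\le m$, and $\lambda_Z(x_j)>k-j$ for $m\le j<k$.
\end{enumerate}
\end{observation}

The next lemma is the main step of the proof.

\begin{lemma}\label{lem:key}
Let $\sigma,w$ be positive integers, let $D\subseteq V$ contain every vertex with $s(v)\le\sigma$, and let
\[
B=\{v\notin D: s(v)\le\sigma+w\}.
\]
Suppose that $\lambda_D(v)\le4w$ for all $v\in B$. Let $U\subseteq\mathbb Z$ be a residue class modulo $24w$. Then there is a layer $X\subseteq B$ of height $50w$ over $D$ such that
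\[
\lambda_{D\cup X}(v)<2(s(v)-\sigma)\qquad\text{for all }v\in B\setminus X\text{ with }d(\alpha(v),U)\le6w.
\]
\end{lemma}

We first describe the construction of $X$. For $v\in B$, put
\[
\varphi(v)=2(s(v)-\sigma),\qquad \mu(v)=\varphi(v)+d(\alpha(v),U).
\]
Then $0<\varphi(v)\le2w$, and for all $x,v\in B$ we have
\begin{equation}\label{eq:mu}
\mu(x)\le\mu(v)-(\varphi(v)-\varphi(x))+|\alpha(x)-\alpha(v)|.
\end{equation}

We start with $X=\emptyset$ and always write $Z=D\cup X$. A vertex $v\in B\setminus X$ is \textbf{bad} if $\mu(v)\le8w$ and $\lambda_Z(v)\ge\varphi(v)$. As long as there is a bad vertex, we choose one with the smallest value of $\mu$ and add the inner vertices of its round trip to $X$. Each added vertex $x$ receives an integer $h(x)$ and two neighbors $x^-,x^+$, which are never changed afterwards. We maintain three invariants.

\begin{invariant}\label{inv:range}
Each $x\in X$ satisfies $2\sigma-2\beta(x)\le h(x)\le2\alpha(x)$.
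\end{invariant}

\begin{invariant}\label{inv:layer}
For each $x\in X$, the neighbors $x^-$ and $x^+$ are distinct and lie in $Z$. If $x^-\in X$ then $h(x^-)<h(x)$, and if $x^+\in X$ then $h(x^+)>h(x)$.
\end{invariant}

\begin{invariant}\label{inv:window}
For each $x\in X$ there is a point $u(x)\in U$, necessarily unique, with $|\alpha(x)-u(x)|<12w$. Each $y\in\{x^-,x^+\}\cap X$ has $u(y)=u(x)$.
\end{invariant}

Note that the interval in Invariant~\ref{inv:range} has length exactly $\varphi(x)$.

For the next three lemmas we consider one step of the construction, with $X$ and $Z$ as they are before the step. Let $v$ be the chosen bad vertex, let $W_Z(v)=x_0,\dots,x_k$ with $x_m=v$, and put $F=\varphi(v)$. Then
\[
F\le k\le\lambda_D(v)\le4w.
\]
By Observation~\ref{obs:walk}(b), all vertices of the walk lie in $D\cup B$, so the inner ones lie in $B\setminus X$. The choice of $v$ therefore gives:
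\begin{equation}\label{eq:min}
\text{if an inner vertex $x$ has }\mu(x)<\mu(v),\text{ then }\lambda_Z(x)<\varphi(x).
\end{equation}

\begin{lemma}\label{lem:distinct}
The vertices $x_1,\dots,x_{k-1}$ are distinct.
\end{lemma}

\begin{proof}
By Observation~\ref{obs:walk}(c,d), a repetition must have the form $x=x_i=x_j$ with $0<i<m<j<k$, and then $s(v)-s(x)=j-i$. Hence $\varphi(x)=F-2(j-i)$. Since $|\alpha(x)-\alpha(v)|=m-i<j-i$, inequality~\eqref{eq:mu} gives $\mu(x)<\mu(v)$. On the other hand, the round trip of $x$ is $x_0,\dots,x_i,x_{j+1},\dots,x_k$, so
\[
\lambda_Z(x)=k-(j-i)\ge F-(j-i)>\varphi(x).
\]
This contradicts~\eqref{eq:min}.
\end{proof}

\begin{lemma}\label{lem:slack}
We have $\varphi(x_i)\ge\min\{i,\ F-(m-i)\}$ for $0<i\le m$, and $\varphi(x_j)\ge\min\{k-j,\ F-(j-m)\}$ for $m\le j<k$.
\end{lemma}

\begin{proof}
Let $0<i\le m$ and suppose that $\varphi(x_i)<F-(m-i)$. Observation~\ref{obs:walk}(c) and~\eqref{eq:mu} give $\mu(x_i)<\mu(v)$. By~\eqref{eq:min} and Observation~\ref{obs:walk}(e), we get $\varphi(x_i)>\lambda_Z(x_i)>i$.

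Now let $m\le j<k$ and suppose that $\varphi(x_j)<F-(j-m)$. Put $e=s(v)-s(x_j)$, so that $F-\varphi(x_j)=2e$ and $0\le j-m<2e$. By Observation~\ref{obs:walk}(d),
\[
|\alpha(x_j)-\alpha(v)|=|j-m-e|\le e.
\]
Thus~\eqref{eq:mu} gives $\mu(x_j)\le\mu(v)-e<\mu(v)$, and as before $\varphi(x_j)>\lambda_Z(x_j)>k-j$.
\end{proof}

\begin{lemma}\label{lem:step}
The vertices $x_1,\dots,x_{k-1}$ can be added to $X$ so that all three invariants are preserved.
\end{lemma}

\begin{proof}
Let $c=\min\{m,k-F\}$, so that $0\le c\le m\le c+F\le k$. For $0\le i\le k$ define
\[
\delta_i=\min\{F,\max\{0,i-c\}\},\qquad h_i=2\alpha(x_0)+2i-\delta_i.
\]
Then $\delta_0=0$ and $\delta_k=F$, and each difference $h_{i+1}-h_i$ is $1$ or $2$. Observation~\ref{obs:walk}(c,d) and the identity $F=2\alpha(v)+2\beta(v)-2\sigma$ give
\begin{align}
h_i&=2\alpha(x_i)-\delta_i &&\text{for }0\le i\le m,\label{eq:left}\\
h_j&=2\sigma-2\beta(x_j)+(F-\delta_j) &&\text{for }m\le j\le k.\label{eq:right}
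\end{align}
For $0<i<k$ we set $h(x_i)=h_i$, $x_i^-=x_{i-1}$ and $x_i^+=x_{i+1}$. This is well defined by Lemma~\ref{lem:distinct}. The invariants need only be checked for these new vertices.

\medskip\noindent\textbf{Invariant~\ref{inv:range}.}
Let $0<i\le m$. Then $\delta_i=\max\{0,i-c\}$. As $c\ge0$ and $c\ge m-F$, we have $i-c\le\min\{i,F-(m-i)\}$. Lemma~\ref{lem:slack} and $\varphi(x_i)>0$ give $0\le\delta_i\le\varphi(x_i)$. By~\eqref{eq:left}, $h_i$ lies in the required interval.

Let $m\le j<k$. Then $F-\delta_j=\max\{0,c+F-j\}$. As $c+F\le k$ and $c\le m$, we have $c+F-j\le\min\{k-j,F-(j-m)\}$. Hence $0\le F-\delta_j\le\varphi(x_j)$, and~\eqref{eq:right} places $h_j$ in the required interval.

\medskip\noindent\textbf{Invariant~\ref{inv:layer}.}
The vertex $x_{i-1}$ is an in-neighbor of $x_i$ and $x_{i+1}$ is an out-neighbor, so they are distinct. The sequence $(h_i)$ is strictly increasing, so only the two ends of the walk need attention. If $x_0\in X$, then Invariant~\ref{inv:range} and~\eqref{eq:left} give
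\[
h(x_0)\le2\alpha(x_0)=h_0<h_1.
\]
If $x_k\in X$, then Invariant~\ref{inv:range} and~\eqref{eq:right} give
\[
h(x_k)\ge2\sigma-2\beta(x_k)=h_k>h_{k-1}.
\]

\noindent\textbf{Invariant~\ref{inv:window}.}
Since $\mu(v)\le8w$, some $u\in U$ has $|\alpha(v)-u|\le8w$. Consider any vertex $x_i$ of the walk that lies in $B$, including an end that lies in $X$. We have $|i-m|<k\le4w$ and $0\le s(v)-s(x_i)<w$. By Observation~\ref{obs:walk}(c,d), it follows that $|\alpha(x_i)-\alpha(v)|<4w$. Therefore $|\alpha(x_i)-u|<12w$, and $u(x_i)=u$ for all these vertices.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Each step enlarges $X$, so the construction ends with no bad vertex. A vertex $v\in B\setminus X$ with $d(\alpha(v),U)\le6w$ has $\mu(v)\le8w$. As it is not bad, it satisfies $\lambda_{D\cup X}(v)<\varphi(v)$, as required.

It remains to bound the height. Put $\bar h(x)=h(x)-2u(x)+26w$ for $x\in X$. Invariant~\ref{inv:range} gives $2\alpha(x)-2w\le h(x)\le2\alpha(x)$. Together with $|\alpha(x)-u(x)|<12w$, this yields $0<\bar h(x)<50w$. By Invariant~\ref{inv:window}, replacing $h$ by $\bar h$ preserves the inequalities of Invariant~\ref{inv:layer}. Thus $\bar h$ makes $X$ a layer of height $50w$ over $D$.
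\end{proof}

\begin{corollary}\label{cor:band}
Let $\sigma,w,D$ satisfy the hypotheses of Lemma~\ref{lem:key}, and let $G[D]$ be connected. There is a set $D'\supseteq D$ such that $G[D']$ is connected, $\rc(G[D'])\le\rc(G[D])+100w$, and
\[
\lambda_{D'}(v)<2(s(v)-\sigma)\qquad\text{for all }v\notin D'\text{ with }s(v)\le\sigma+w.
\]
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:key} with $U=24w\mathbb Z$ to obtain a layer $X_1$. By Observation~\ref{obs:walk}(a), the set $D\cup X_1$ still satisfies the hypotheses. Apply the lemma to it with $U=12w+24w\mathbb Z$ to obtain a layer $X_2$, and let $D'=D\cup X_1\cup X_2$. Every integer is within $6w$ of one of the two residue classes, so the bound on $\lambda_{D'}$ follows from Observation~\ref{obs:walk}(a). The other assertions follow from Lemma~\ref{lem:layer}.
\end{proof}

We now apply Corollary~\ref{cor:band} to a sequence of dyadic bands.

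\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\sigma\ge1$ let $w(\sigma)$ be the largest power of two dividing $\sigma$, and put $w(0)=\infty$. We construct sets $\{\rho\}=D_0\subseteq D_1\subseteq\dots\subseteq D_{2R-1}$, each inducing a connected graph, such that
\begin{equation}\label{eq:P}
\lambda_{D_\sigma}(v)<2(s(v)-\sigma)\qquad\text{for all }v\notin D_\sigma\text{ with }s(v)\le\sigma+w(\sigma).
\end{equation}
For $\sigma=0$ this follows from Observation~\ref{obs:walk}(a). Since a round trip has length at least $2$ and $w(\sigma)\ge1$, property~\eqref{eq:P} forces $D_\sigma$ to contain every vertex with $s(v)\le\sigma+1$.

Let $\sigma\ge1$ and $w=w(\sigma)$, and suppose that $D_0,\dots,D_{\sigma-1}$ have been constructed. Then $D_{\sigma-1}$ contains every vertex with $s(v)\le\sigma$. The number $\sigma-w$ is a nonnegative multiple of $2w$, so $w(\sigma-w)\ge2w$. Hence~\eqref{eq:P} for $\sigma-w$ applies to every $v\notin D_{\sigma-1}$ with $s(v)\le\sigma+w$, and gives
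\[
\lambda_{D_{\sigma-1}}(v)\le\lambda_{D_{\sigma-w}}(v)<2(s(v)-\sigma+w)\le4w.
\]
Corollary~\ref{cor:band} now provides a set $D_\sigma$ satisfying~\eqref{eq:P}, at a cost of $100w(\sigma)$ new colors.

The last set $D_{2R-1}$ contains every vertex with $s(v)\le2R$, so it equals $V$. Put $\ell=\lceil\log(2R)\rceil\le\log R+2$. There are at most $R/2^{i}+1/2$ positive odd multiples of $2^i$ below $2R$, and none if $i\ge\ell$. Therefore
\[
\rc(G)\le100\sum_{\sigma=1}^{2R-1}w(\sigma)\le100\sum_{i=0}^{\ell-1}\bigl(R+2^{i-1}\bigr)\le100(\ell R+2R)\le100R(\log R+4).\qedhere
\]
\end{proof}

\section{Proofs of Theorems~\ref{thm:orient} and~\ref{thm:tree}}\label{sec:trees}

We first show how to extract an induced tree from a path with few chords.

\begin{lemma}\label{lem:extract}
Let $v_0,\dots,v_\ell$ be a path in a graph $G$ such that each $v_j$ with $j\ge 2$ has at most one neighbor among $v_0,\dots,v_{j-2}$. Then $t(G)\ge\ell/2+1$.
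\end{lemma}

\begin{proof}
Assume that $\ell\ge1$. We show that for every odd $j\le\ell$ there is a set $T\subseteq\{v_0,\dots,v_j\}$ of at least $(j+3)/2$ vertices that induces a tree with $v_j$ as a leaf. Taking $j\ge\ell-1$ then proves the lemma. For $j=1$, use $\{v_0,v_1\}$.

Suppose that $T$ is such a set for $j$, and that $j+2\le\ell$. The set $T'=T\setminus\{v_j\}$ also induces a tree. By hypothesis, $v_{j+2}$ has at most one neighbor in $T$, and $v_{j+1}$ has at most one neighbor in $T'$.

\smallskip\noindent\textbf{Case 1.} $v_{j+2}$ has a neighbor in $T$. Take $T\cup\{v_{j+2}\}$.

\smallskip\noindent\textbf{Case 2.} $v_{j+2}$ has no neighbor in $T$, and $v_{j+1}$ has none in $T'$. Take $T\cup\{v_{j+1},v_{j+2}\}$.

\smallskip\noindent\textbf{Case 3.} $v_{j+2}$ has no neighbor in $T$, and $v_{j+1}$ has one in $T'$. Take $T'\cup\{v_{j+1},v_{j+2}\}$.

\smallskip
In each case the new set arises from an induced tree by attaching leaves one at a time, the last being $v_{j+2}$, and it is larger than $T$.
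\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orient}]
Fix any vertex $\rho$. Call two spanning trees $T_1,T_2$ rooted at $\rho$ \emph{compatible} if every vertex other than $\rho$ has different parents in the two trees. Such a pair exists: in a strong orientation, take a spanning tree directed away from $\rho$ and one directed towards $\rho$.

Choose a compatible pair that minimizes the sum of the depths of all vertices in both trees. Let $\rho=v_0,v_1,\dots,v_\ell$ be a path in $T_1$. Suppose that some $v_j$ has two neighbors in $G$ among $v_0,\dots,v_{j-2}$. One of them is not the parent of $v_j$ in $T_2$. Making it the parent of $v_j$ in $T_1$ gives another compatible pair. The depths of $v_j$ and its descendants in $T_1$ decrease, and no other depth changes. This contradicts the choice of the pair. So Lemma~\ref{lem:extract} applies, and $\ell\le2t(G)-2$. The same argument applies to $T_2$.

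Direct the edges of $T_1$ from parent to child and those of $T_2$ from child to parent. An edge could receive opposite directions only by joining a vertex to its parent in both trees, which compatibility excludes. Direct the remaining edges arbitrarily. Every vertex now has directed paths of length at most $2t(G)-2$ from and to $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
The lower bound was noted in the introduction. For the upper bound, as in~\cite{BCRR}, let $G'$ be obtained by contracting all bridges of $G$. Then $G'$ is simple, and it is either a single vertex or bridgeless.

Each vertex of $G'$ corresponds to an induced tree of $G$ whose edges are bridges. Expanding the vertices of an induced tree of $G'$ therefore gives an induced tree of $G$, and so $t(G')\le t$. Theorems~\ref{thm:main} and~\ref{thm:orient} yield $\rc(G')\le200t(\log t+5)$. Give each bridge its own new color. Then a rainbow path of $G'$ extends through bridges to a rainbow path between any two vertices of $G$ that correspond to its ends. Thus $\rc(G)\le b+\rc(G')$.
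\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

\subsection{The Construction}

Let $k\ge3$. A \textbf{$k$-tower} of depth $0$ is a single vertex, which is its \emph{base}. A $k$-tower of depth $m\ge1$ consists of a cycle of length $k$, with one vertex designated as the base, and a $k$-tower of depth $m-1$ attached by its base at each of the other $k-1$ vertices. In this way every cycle of a tower has its own base. The $(k-1)^m$ vertices that play the role of towers of depth $0$ are the \textbf{tips}.

A tip $x$ determines a \textbf{chain} of cycles $J_1,\dots,J_m$ leading from the base of the tower to $x$. The \emph{exit} of $J_i$ is the base of $J_{i+1}$, or $x$ itself when $i=m$. The base and the exit divide $J_i$ into two \emph{arcs}. A path from the base of the tower to $x$ consists of one arc of each $J_i$. We call these $2^m$ paths the \textbf{routes} of $x$. A uniformly random tip is generated by choosing the exits of $J_1,\dots,J_m$ in order, each uniformly among $k-1$ vertices. The cycle $J_i$ is determined by the first $i-1$ choices.

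Recall that $L=625^{2g}$, and put $k_i=625^{g+i}$ for $1\le i\le g$. The cactus $C$ consists of a central cycle of length $g$, with a $k_i$-tower of depth $L/k_i$ attached by its base at the $i$th vertex. Every chain in $C$ has exactly $L$ edges, and every vertex has degree $2$ or $4$.

To obtain $G$, replace each vertex $v$ of $C$ by a clique that has one vertex $(v,e)$ for each edge $e$ at $v$. For each edge $e=uv$ of $C$, join $(u,e)$ to $(v,e)$.

\begin{lemma}\label{lem:construction}
Every path in $C$ has at most $3L$ vertices. The graph $G$ is $2$-connected, planar and claw-free, has maximum degree four, and satisfies $t(G)\le6L$ and $\rc(G)\ge\rc(C)$.
\end{lemma}

\begin{proof}
Suppose that a path uses an edge of a cycle $J$ of a tower. The base of $J$ separates the subtower starting with $J$ from the rest of $C$, so one end of the path is a non-base vertex of this subtower. Hence the path lies in the union of two chains and the central cycle. It has at most $2L+q'+1\le3L$ vertices, where $q'=g$ is the length of the central cycle.

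The neighborhood of a vertex of $G$ consists of a clique on one or three vertices and one further vertex. So $G$ is claw-free and has maximum degree four. It can be built from cycles and copies of $K_4$ by repeatedly gluing a new piece along a single edge, an operation that preserves planarity and $2$-connectivity.

An induced tree in a claw-free graph is a path. An induced path of $G$ meets each of the replacing cliques in at most two vertices, which are consecutive on the path. Contracting the cliques thus turns it into a path of $C$, and $t(G)\le6L$. The same contraction turns a rainbow coloring of $G$ into one of $C$, because rainbow paths become rainbow walks.
\end{proof}

\subsection{Counting the Colors}

Fix a rainbow coloring of $C$. For a tip $x$, let $\Gamma(x)$ be the set of colors on the cycles of its chain. The following observation comes from moving the exit once around a cycle.

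\begin{observation}\label{obs:cycle}
Suppose that $n$ edges of a $k$-cycle with a given base are marked. For each $a\in\{1,\dots,n-1\}$, some choice of exit leaves exactly $a$ marked edges on the clockwise arc from the base to the exit. Consequently:
\begin{enumerate}
\item[(a)] for at least $n-1$ choices of exit, both arcs contain a marked edge;
\item[(b)] for a random exit, the smaller of the numbers of marked edges on the two arcs has expectation at least
\[
\frac1{k-1}\sum_{a=1}^{n-1}\min\{a,n-a\}=\frac{\lfloor n^2/4\rfloor}{k-1}.
\]
\end{enumerate}
\end{observation}

\begin{lemma}\label{lem:many}
A random tip $x$ of any of the $g$ towers satisfies $\E|\Gamma(x)|\ge L/4$.
\end{lemma}

\begin{proof}
Let the cycles of the tower have length $k$. Some route of $x$ is rainbow, so $|\Gamma(x)|$ is at least the length of a shortest route. By Observation~\ref{obs:cycle}(b) with all edges marked, each of the $L/k$ cycles contributes at least $(k^2-1)/(4(k-1))\ge k/4$ to the expectation of this length.
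\end{proof}

Next we show that a random tip is unlikely to have a route avoiding a set of colors that occurs often on its chain.

\begin{lemma}\label{lem:avoid}
Let $y$ be a random tip of a $k$-tower of depth $m$, and let $S$ be a fixed set of colors. Let $A_S$ be the event that some route of $y$ uses no color from $S$. Then
\[
\E\left[\mathbf 1_{A_S}\exp\left(\frac{|S\cap\Gamma(y)|-m}{k}\right)\right]\le1.
\]
\end{lemma}

\begin{proof}
Mark the edges whose colors lie in $S$. Let $n_i$ be the number of marked edges on the $i$th cycle of the chain of $y$, and let $A_i$ be the event that one of the two arcs of this cycle has no marked edge.

Condition on the first $i-1$ exits, which determine $n_i$. The probability of $A_i$ is then at most $\exp(-(n_i-1)/k)$. This is trivial if $n_i\le1$, and otherwise it follows from Observation~\ref{obs:cycle}(a). Taking conditional expectations for $i=m,m-1,\dots,1$ in turn gives
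\[
\E\prod_{i=1}^m\mathbf 1_{A_i}\exp\left(\frac{n_i-1}{k}\right)\le1.
\]
Finally, $A_S=A_1\cap\dots\cap A_m$ and $\sum_i n_i\ge|S\cap\Gamma(y)|$.
\end{proof}

\begin{lemma}\label{lem:few}
Let $k<K$ be two of the numbers $k_1,\dots,k_g$. Let $x$ and $y$ be independent random tips of the $K$-tower and the $k$-tower, respectively. Then
\[
\E|\Gamma(x)\cap\Gamma(y)|\le3L\sqrt{k/K}.
\]
\end{lemma}

\begin{proof}
Let $M=L/K$ and $m=L/k$ be the depths of the two towers. For every pair $(x,y)$, fix a rainbow path from $x$ to $y$. It contains a route $P_{xy}$ of $x$ and a route of $y$. Let $S_{xy}$ be the set of colors on $P_{xy}$, and put $Y=|S_{xy}\cap\Gamma(y)|$. We estimate $\E Y$ from both sides.

First fix $x$. As $y$ varies, $S_{xy}$ is always the color set of one of the $2^M$ routes of $x$, and $y$ has a route that avoids $S_{xy}$. Summing Lemma~\ref{lem:avoid} over these color sets gives $\E_y\exp((Y-m)/k)\le2^M$. By Jensen's inequality, and then averaging over $x$,
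\begin{equation}\label{eq:upperY}
\E Y\le m+kM\ln2\le m+kM.
\end{equation}

Now fix $y$ instead, and mark the edges whose colors lie in $\Gamma(y)$. Let $n_i$ be the number of marked edges on the $i$th cycle of the chain of $x$. As $P_{xy}$ is rainbow, $Y$ equals the number of marked edges on $P_{xy}$. This route contains one arc of each cycle of the chain. By Observation~\ref{obs:cycle}(b), given the first $i-1$ exits of $x$, the $i$th cycle contributes at least $(n_i^2-1)/(4K)$ to the expectation of $Y$, whichever arc is used. Summing over $i$ and averaging over $y$, we obtain
\begin{equation}\label{eq:lowerY}
\E\sum_{i=1}^M n_i^2\le M+4K\,\E Y.
\end{equation}

We have $|\Gamma(x)\cap\Gamma(y)|\le\sum_i n_i$. The Cauchy--Schwarz inequality, \eqref{eq:upperY} and~\eqref{eq:lowerY} give
\[
\bigl(\E|\Gamma(x)\cap\Gamma(y)|\bigr)^2\le M\,\E\sum_{i=1}^M n_i^2\le M^2+4L(m+kM)=L^2\left(\frac1{K^2}+\frac4k+\frac{4k}{K}\right).
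\]
Since $K\le L\le k^2$, we have $1/K^2\le1/k\le k/K$. The right-hand side is therefore at most $9L^2k/K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemma~\ref{lem:construction}, it remains to show that our arbitrary rainbow coloring of $C$ uses at least $gL/8$ colors. Choose independent random tips $x_1,\dots,x_g$, with $x_i$ in the $k_i$-tower. For every outcome, the number of colors is at least
\[
\Bigl|\bigcup_i\Gamma(x_i)\Bigr|\ge\sum_i|\Gamma(x_i)|-\sum_{i<j}|\Gamma(x_i)\cap\Gamma(x_j)|.
\]
By Lemmas~\ref{lem:many} and~\ref{lem:few}, the expectation of the right-hand side is at least
\[
\frac{gL}4-3L\sum_{i<j}25^{-(j-i)}\ge\frac{gL}4-\frac{3gL}{24}=\frac{gL}8.
\]
Since $\log L=2g\log625<18.6\,g$, this exceeds $(L\log L)/150$.
\end{proof}

\section{Conclusions}

We showed that the worst-case rainbow connection number of a bridgeless graph is $\Theta(D\log D)$ in terms of its oriented diameter $D$, and $\Theta(t\log t)$ in terms of the order $t$ of its largest induced tree. We made no attempt to optimize the constants.

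The comparison in the opposite direction is quadratic. The bound of~\cite{CT} gives $\odiam(G)=O(\rc(G)^2)$, and this order is attained. Take a path of length $r\ge2$, and join the ends of each of its edges by a new path of length $r$. The new vertices form a layer of height $r$, so $\rc(G)\le2r$ by Lemma~\ref{lem:layer}. A strong orientation must direct each of the $r$ cycles cyclically, so $\odiam(G)\ge r(r+1)/2$.

Our lower bound depends on edge cuts of size two, which leave a path only two ways past each cycle. We expect that excluding these cuts restores the linear bound considered in~\cite{CILL}.

\begin{conjecture}
There is a constant $c$ such that every $3$-edge-connected graph $G$ has $\rc(G)\le c\cdot t(G)$.
\end{conjecture}

\end{document}
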